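# Online Scheduling on Related Machines: Doubly Exponential Migration Is Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

## Abstract

Jobs arrive one by one and must be assigned to machines of different speeds so as to minimize the makespan. When a job of size $p$ arrives, earlier jobs of total size at most $\beta p$ may be reassigned. We give a deterministic $(1+\varepsilon)$-competitive algorithm in which $\beta$ depends only on $\varepsilon$. The best previous ratio in this model was $4+\varepsilon$, and the existence of such a scheme was open even with amortization. Our migration factor is $2^{2^{O(\varepsilon^{-1}\log^2\varepsilon^{-1})}}$, and we prove that $2^{2^{\Omega(1/\varepsilon)}}$ is necessary. On identical machines, a single exponential suffices.

## 1. Introduction

There are $m$ machines with known speeds $s_1\ge\dots\ge s_m>0$. The *load* of a machine is the total size of its jobs. The *makespan* is the largest ratio of load to speed.

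An online algorithm is *$\alpha$-competitive* if, after every arrival, its makespan is at most $\alpha$ times the optimum OPT for the jobs seen so far. It has *migration factor* $\beta$ if the arrival of a job of size $p$ moves earlier jobs of total size at most $\beta p$. In the weaker *amortized* model, unused budget may be saved. A family of polynomial-time $(1+\varepsilon)$-competitive algorithms whose migration factor depends only on $\varepsilon$ is a *robust approximation scheme*.

### Previous results

Sanders, Sivadasan and Skutella [11] gave a robust scheme for identical machines with $\beta=2^{O(\varepsilon^{-1}\log^2\varepsilon^{-1})}$. Deppert, Fischer, Mathwieser and Verschae [3] recently proved that $\beta\ge 2^{\Omega(1/\varepsilon)}$ is necessary there. To our knowledge this was also the best lower bound for related machines.

For related machines, the best known algorithms were the following.

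- Maack [10] obtained ratio $4+\varepsilon$ with migration factor $O(1/\varepsilon)$, and ratio $8/3+\varepsilon$ with amortized factor $O(1/\varepsilon)$. He asked for a ratio below 2 and for a robust scheme.
- Brinkop, Fischer and Jansen [2] gave a scheme with amortized migration and an additional load error $O(\varepsilon p_{\max})$, where the largest size $p_{\max}$ is known in advance. They also allow departures, and they obtain a true robust scheme when all jobs have size at least $\varepsilon p_{\max}$. They record the general problem as open, even without departures, and trace it to Verschae's 2012 thesis.

### New results

**Theorem 1.** For every $\varepsilon\in(0,1/2]$ there is a deterministic $(1+\varepsilon)$-competitive algorithm for related machines with non-amortized migration factor $2^{2^{O(\varepsilon^{-1}\log^2\varepsilon^{-1})}}$. Its time per arrival is a function of $\varepsilon$ times a polynomial in the input length.

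**Theorem 2.** For all sufficiently small $\varepsilon$, every deterministic $(1+\varepsilon)$-competitive algorithm for related machines has migration factor at least $2^{2^{\Omega(1/\varepsilon)}}$, regardless of its running time.

Thus the optimal migration factor satisfies $\log\log\beta=\widetilde\Theta(1/\varepsilon)$.

### Approach

Our starting point is an idea that Epstein, Lassota, Levin, Maack and Rohwedder [5] used for cardinality constrained scheduling. They round sizes geometrically and let an arrival start a cascade of displacements through strictly smaller size classes. The migrated volume is then a geometric series. Maack [10] also uses a geometric cascade.

On related machines, a job may push its own volume of small jobs onto slower machines, where the same happens again. We force geometric decay by weighting each job according to how much faster its machine is than it needs to be (Section 5).

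Jobs that are large for their machine need a different method. As in Hochbaum and Shmoys [7], they interact only across neighboring speed scales. As in [11], we update their placement using integer programming sensitivity. But sensitivity bounds deteriorate with the number of scales. We therefore keep independent solutions on overlapping windows of scales and prove that any two can be glued together with little loss (Sections 3 and 4). The gluing proof averages over cut positions, in the spirit of the shifting technique [1, 6].

### Results we use

1. The offline problem has a $(1+\delta)$-approximation running in time $f(\delta)$ times a polynomial [8].
2. Integer programs with $n$ variables can be solved in time $f(n)$ times a polynomial [9].
3. Let an integer matrix have $r$ rows and entries of absolute value at most $\Delta$. Every integer vector $z$ in its kernel is a sum of integer kernel vectors that lie coordinatewise between $0$ and $z$ and have $\ell_1$-norm at most $(2r\Delta+1)^r$. This is the Graver decomposition, with the bound of [4, Lemma 2].

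## 2. Levels, layouts and links

### Rounding and the guess

Let $\delta$ be the largest power of two with $\delta\le\varepsilon/20$, and put $\eta=\delta^5$. Scale so that $s_1=1$. Round all sizes and speeds up to the *grid*
$$\{(1+i\delta)2^e : e\in\mathbb Z,\ i=0,1,\dots,1/\delta-1\}.$$
This costs a factor $(1+\delta)^2$ in the competitive ratio and $1+\delta$ in the migration factor. Sections 2–5 work with the rounded instance. Put $\sigma_i=s_1+\dots+s_i$ and $s_{m+1}=0$.

We maintain a guess $T$. When a job arrives, we compute an offline makespan $C\in[\mathrm{OPT},(1+\delta)\mathrm{OPT}]$ for all jobs, including the new one. If this is the first job or $C>T$, we set $T=(1+\delta)C$. Only then do we add the job. Thus
$$\mathrm{OPT}\le T\le(1+\delta)^2\,\mathrm{OPT},$$
and every raise multiplies $T$ by at least $1+\delta$. The *capacity* of machine $i$ is $Ts_i$.

### Levels

A machine has *level* $a$ if its speed lies in $(\eta^{a+1},\eta^a]$. A size has *level* $k$ if it lies in $(T\eta^{k+1},T\eta^k]$. Each such interval contains $b=\delta^{-1}\log_2\eta^{-1}$ grid numbers. Machine levels are fixed, and job levels can only increase. No job or machine has negative level.

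Let $S_a$ be the total speed of the machines of level at most $a$. Let $V_k$ be the total size of the jobs of level at most $k$, and let $n_p$ be the number of jobs of size $p$. A job of level $k$ exceeds the capacity of every machine of level greater than $k$. Hence
$$V_k\le TS_k. \tag{1}$$

### Layouts

A *configuration* of a level-$a$ machine is a multiset of grid numbers of levels $a$ and $a+1$ whose sum is at most the machine's capacity. Its elements are called *slots*, and there are at most $\eta^{-2}$ of them. A *layout* $x$ gives every machine a configuration, possibly empty. Define:

- $N_p(x)$, the number of slots of size $p$;
- $G_k(x)$, the total size of the slots of level at most $k$ on machines of levels $k-1$ and $k$.

Call $k$ *active* if $S_k>(1+\delta)S_{k-2}$. Call a job *negligible for $k$* if its level $\ell$ at the time it was added satisfies $S_\ell\le\delta^2S_{k-2}$. Let $D_k$ be the total size of the jobs negligible for $k$.

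*Link $k$* consists of the constraints
$$N_p(x)\le n_p\quad\text{for every grid number $p$ of level $k$}, \tag{B$_k$}$$
and, only if $k$ is active,
$$V_k-G_k(x)\le(1+\gamma)TS_{k-2}+D_k. \tag{H$_k$}$$
The link is *strict* if $\gamma=0$ and *relaxed* if $\gamma=2\delta$. **Link $k$ involves only the configurations on levels $k-1$ and $k$.**

If $x$ satisfies every (B$_k$), we can fill its slots with distinct jobs of the corresponding sizes. Then $V_k-G_k(x)$ is the total size of the set
$$U_k=\{\text{jobs of level}\le k\text{ that are not in a slot on a machine of level }k-1\text{ or }k\}.$$

**Lemma 3.**

(a) Some layout satisfies all strict links.

(b) If $x$ satisfies all relaxed links, then $V_k-G_k(x)\le(1+4\delta)TS_{k-2}$ for every $k$.

(c) With $T$ fixed, adding a job of size $p$ and level $\ell$ increases $V_k-D_k$ by $p$ for at most $Q=4+2\log_{1+\delta}\delta^{-2}$ active indices $k$, all at least $\ell$. For the other active indices, $V_k-D_k$ is unchanged.

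*Proof.* (a) Take an optimal schedule. On each level-$a$ machine, use its jobs of levels $a$ and $a+1$ as slots. All jobs of $U_k$ are then on machines of level at most $k-2$, so their total size is at most $TS_{k-2}$.

(b) For inactive $k$, use (1). For active $k$, it suffices to show $D_k\le2\delta TS_{k-2}$.

Consider the jobs negligible for $k$ that were added while the guess had one particular value $T'$. They have a schedule of makespan at most $T'$. By the definition of negligible, this schedule uses machines of total speed at most $\delta^2S_{k-2}$. So their total size is at most $\delta^2T'S_{k-2}$. The guesses so far sum to at most $T(1+\delta)/\delta$, which gives the bound.

(c) The value $V_k$ increases exactly when $k\ge\ell$. If the job is negligible for $k$, then $k>\ell$ and $D_k$ increases equally. It remains to count the active $k\ge\ell$ with $S_{k-2}<S_\ell/\delta^2$.

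Apart from $k=\ell$ and $k=\ell+1$, these indices have $S_\ell\le S_{k-2}<S_\ell/\delta^2$. From one active index to the next of the same parity, $S_{k-2}$ grows by a factor greater than $1+\delta$. So there are at most $Q$ of them. ∎

## 3. Repairing and gluing layouts

Let $u_k$ be $\delta$ times the largest power of two that is at most $T\eta^{k+1}$. Then $u_k>\delta T\eta^{k+1}/2$. Every grid number of level at most $k$ is a multiple of $u_k$, and hence so is $G_k(x)$.

A satisfied constraint has *violation* zero. Otherwise, the violation of $N_p(x)\le n_p$ is $p\,(N_p(x)-n_p)$. The violation of (H$_k$) is its left side minus its right side, rounded up to a multiple of $u_k$. These definitions give:

> **(O)** Changing the configuration of a machine of capacity $c$ affects at most two links. It increases the total violation of each by at most $2c$.

Put
$$\Delta=\frac{2}{\delta\eta^2},\qquad \Lambda(w)=\frac{2}{\delta\eta^{w+1}}\,(10wb\Delta+1)^{5wb}.$$

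**Lemma 4 (repair).** Let $I$ be a set of $w$ consecutive levels, and let $\mathcal C$ be a set of constraints from the strict links or from the relaxed links. Let $x$ have total violation $v$ on $\mathcal C$. Suppose some layout that agrees with $x$ outside $I$ satisfies $\mathcal C$. Then $x$ can be made to satisfy $\mathcal C$ by reconfiguring machines in $I$ of total capacity at most $\Lambda(w)v$.

*Proof.* We first derive a sensitivity bound. Let $A$ be an integer matrix with $r$ rows and entries bounded by $\Delta$. Suppose $Az=h$ and $Az''=h'$ for nonnegative integer vectors $z,z''$.

Decompose the kernel vector $(z''-z,\,h-h')$ of $[A\mid \mathrm{Id}]$ by result 3. At most $\|h-h'\|_1$ summands have a nonzero second part. Add their first parts to $z$. This gives a nonnegative integer vector $z'$ with
$$Az'=h',\qquad \|z'-z\|_1\le(2r\Delta+1)^r\|h-h'\|_1. \tag{2}$$

Now let $I=\{a,\dots,a+w-1\}$. Constraints that do not involve $I$ already hold. For each speed in $I$ and each of its configurations, introduce a variable counting the machines with that speed and configuration.

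There are at most $wb$ equations fixing the number of machines of each speed. There are at most $(w+1)(b+1)$ inequalities from links $a,\dots,a+w$. Write each (H$_k$) as an integer lower bound on $G_k/u_k$, and add slack variables. The resulting integer system has at most $5wb$ rows. Its entries are bounded by $\Delta$, because $T\eta^{k-1}/u_k\le\Delta$.

The counts of $x$, with suitable nonnegative slacks, solve this system for a right side at $\ell_1$-distance at most $v/u_{a+w}$ from the true one. By (2), it suffices to reconfigure at most $(10wb\Delta+1)^{5wb}\,v/u_{a+w}$ machines. Each has capacity at most $T\eta^a$, and $T\eta^a/u_{a+w}\le2/(\delta\eta^{w+1})$. ∎

The repair can be computed by minimizing the $\ell_1$-distance to the current counts. This is an integer program whose dimension depends only on $w$ and $\delta$.

Define the even integer
$$W=4\Lambda(1)/\delta.$$

**Lemma 5 (gluing).** Let $q\ge0$, and let layouts $y$ and $y'$ both satisfy the strict links $q+1,\dots,q+W$. Then some layout agrees with $y$ on level $q$, agrees with $y'$ on level $q+W$, and satisfies the relaxed links $q+1,\dots,q+W$.

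*Proof.* Only links $q+1,\dots,q+W$ are considered.

*One cut.* Fix $a\in\{q+W/2-1,\dots,q+W-2\}$. Start with the layout that follows $y$ on levels at most $a$ and $y'$ on all other levels. By (O), its violation of strict link $a+1$ is at most $2TS_a$.

That link would hold if level $a+1$ also followed $y$. So Lemma 4, applied to this link alone with $I=\{a+1\}$, restores it by reconfiguring machines of total capacity at most $2\Lambda(1)TS_a$. From the reconfigured machines, delete all slots of level $a+2$. Call the result $z^a$.

The deletion does not affect link $a+1$. Links up to $a$ hold because of $y$, and links from $a+3$ on hold because of $y'$. For every size of level $a+2$, the layout $z^a$ has no more slots than $y'$, so (B$_{a+2}$) holds. Finally,
$$G_{a+2}(z^a)\ge G_{a+2}(y')-2\Lambda(1)TS_a.$$
Thus $z^a$ satisfies every strict constraint except possibly (H$_{a+2}$), which fails by at most $2\Lambda(1)TS_a$.

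*Averaging.* Average the count vectors of the $W/2=2\Lambda(1)/\delta$ layouts $z^a$. The constraints are linear in the counts, and each (H$_k$) fails for at most one cut, namely $a=k-2$. The average therefore satisfies every (B$_k$), and every imposed (H$_k$) with $\gamma=\delta$.

*Rounding.* Round down the counts of nonempty configurations, and give the remaining machines the empty configuration. This preserves (B$_k$). All the $z^a$ equal $y$ on levels less than $q+W/2$, and equal $y'$ on level $q+W$. We keep those levels as they are.

A level has at most $b(\eta^{-2}+1)^{2b}\le\Lambda(1)$ pairs of a speed and a configuration. Every affected machine has capacity at most $T\eta^{W/2}$. So $G_k$ decreases by at most
$$2\Lambda(1)T\eta^{W/2}=\delta T\cdot\tfrac W2\,\eta^{W/2}\le\delta T.$$
An affected link has $k\ge2$, and hence $S_{k-2}\ge1$. Therefore (H$_k$) holds with $\gamma=2\delta$. ∎

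## 4. Maintaining a layout

For $t\ge0$, define the *window* $I_t=\{(t-1)W,\dots,(t+1)W\}$. We keep a main layout $x$ and an auxiliary layout $y^t$ for each window, subject to two invariants.

**(I1)** The layout $y^t$ is empty outside $I_t$. It satisfies every (B$_k$), and it satisfies strict link $k$ for $(t-1)W<k\le(t+1)W$.

**(I2)** The layout $x$ satisfies all relaxed links. For every $t\ge 0$ it agrees with $y^t$ on level $tW$.

Before the first job is added, empty layouts satisfy both invariants. At most $3m$ windows contain a machine, and only these need to be stored.

### Raising the guess

When $T$ increases, delete from every level-$a$ machine, in every layout, the slots whose new level exceeds $a+1$. This leaves valid configurations. It preserves all inequalities $N_p\le n_p$ and all agreements between layouts.

To check (H$_k$), fill the slots with jobs before the raise. A job whose new level is at most $k$ also had old level at most $k$. If it occupied a slot on a machine of level $k-1$ or $k$, that slot survives. So $U_k$ can only shrink, while the right side of (H$_k$) does not decrease. Both invariants are preserved.

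### Adding a job

Write $\Lambda=\Lambda(2W+1)$.

**Lemma 6.** After a job of size $p$ is added, (I1) and (I2) can be restored so that the machines whose configuration in $x$ changes have total capacity at most $11Q\Lambda^2p$.

*Proof.* The constraints (B$_k$) remain satisfied. By Lemma 3(c), at most $Q$ constraints (H$_k$) become tighter, each by $p$. For these $k$, the size $p$ is a multiple of $u_k$, so the resulting violation is at most $p$. We proceed in three steps.

*Step 1: repair each window.* Take the layout of Lemma 3(a) and empty it outside $I_t$. It satisfies the constraints of (I1), so Lemma 4 applies to $y^t$. Each (H$_k$) is imposed in at most two windows. Over all windows, the reconfigured capacity is therefore at most $2Q\Lambda p$.

*Step 2: copy.* For each $t$, copy level $tW$ of $y^t$ into $x$. By (O), the total violation of the relaxed links is now at most $Qp+8Q\Lambda p$. Link 0 holds because $x$ agrees with $y^0$ on level 0. Negative links hold trivially.

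*Step 3: repair between the copied levels.* For each $t$, apply Lemma 4 to $x$, with levels $tW+1,\dots,(t+1)W-1$ and relaxed links $tW+1,\dots,(t+1)W$. Lemma 5, applied to $y^t$ and $y^{t+1}$, supplies the feasibility hypothesis. These repairs do not affect each other's links, and together they cover all positive links.

The total capacity changed in $x$ is at most
$$2Q\Lambda p+\Lambda(Qp+8Q\Lambda p)\le11Q\Lambda^2p. \qquad\blacksquare$$

## 5. The cascade

We now turn $x$ into a schedule. Every slot of $x$ is occupied by its own job of exactly that size. These jobs are *pinned*, and all other jobs are *loose*.

**Lemma 7.** For $0\le i\le m$, the pinned jobs on machines $1,\dots,i$, together with all loose jobs of size at least $\eta Ts_{i+1}$, have total size at most $(1+4\delta)T\sigma_i$.

*Proof.* The set $U_k$ consists of the loose jobs of level at most $k$ and the pinned jobs on machines of level at most $k-2$. For $i=m$, apply Lemma 3(b) with $k$ sufficiently large.

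For $i<m$, let $a$ be the level of machine $i+1$. The loose jobs in question have level at most $a+1$. By Lemma 3(b) with $k=a+1$, they and the pinned jobs on levels at most $a-1$ have total size at most $(1+4\delta)TS_{a-1}$. The other machines among $1,\dots,i$ have total capacity $T(\sigma_i-S_{a-1})$, which bounds their pinned jobs. ∎

Machine $i$ is *eligible* for a loose job of size $p$ if $p\le\delta Ts_i$. The eligible machines form a prefix, which is nonempty by the case $i=0$ of Lemma 7. Let $E(p)$ be their total speed. On an eligible machine $i$, the job has *weight*
$$w_i(p)=1+\delta\Bigl(1-\frac{\sigma_i}{E(p)}\Bigr)\in[1,1+\delta].$$
The *weighted load* $L_i$ is the total size of the pinned jobs on $i$, plus the sum of $w_i(p)\,p$ over its loose jobs. We maintain one more invariant.

**(I3)** Every assigned loose job is on an eligible machine, and $L_i\le(1+10\delta)Ts_i$ for all $i$.

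Raising $T$ preserves (I3) without moving any job. A job whose slot is deleted from a level-$a$ machine $i$ has size at most $T\eta^{a+2}<\eta Ts_i$, so $i$ is eligible for it. Weighted loads grow by a factor at most $1+\delta$, and $T$ grows by at least that factor.

**Lemma 8 (one cascade step).** Suppose (I2) and (I3) hold, all slots are occupied, and a loose job of size $p$ is unassigned. It can be assigned, preserving (I3), by evicting loose jobs of total size at most $(1-\delta^3/2)p$.

*Proof.* Let the eligible machines be $1,\dots,e$, and write $E=E(p)=\sigma_e$. Call an assigned loose job of size $p'$ *yielding* if
$$p'\le\delta^4p\quad\text{and}\quad E(p')>(1+\delta)E.$$
Call the other assigned loose jobs *firm*.

*Choosing a machine.* Let $i\ge e$ be the largest index with $\sigma_i\le(1+\delta)E$. Every firm job has size $p'\ge\eta Ts_{i+1}$:

- If $E(p')\le(1+\delta)E$, then $p'>\delta Ts_{i+1}$.
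- If $p'>\delta^4p$, then $p'>\delta^5Ts_{e+1}\ge\eta Ts_{i+1}$.

By Lemma 7, the pinned and firm jobs on machines $1,\dots,e$ have total size at most $(1+4\delta)(1+\delta)TE$.

The machines $h\le e$ with $\sigma_h\ge\delta E$ have total speed at least $(1-\delta)E$. So on one of them, the pinned and firm jobs have total size at most
$$\frac{(1+4\delta)(1+\delta)}{1-\delta}\,Ts_h\le(1+7\delta)Ts_h.$$

Place the job on $h$. Evict yielding jobs from $h$, one at a time, until $L_h\le(1+10\delta)Ts_h$. This point is reached, because with no yielding jobs left we would have
$$L_h\le(1+\delta)(1+8\delta)Ts_h\le(1+10\delta)Ts_h.$$

*Bounding the evicted size.* Invariant (I3) held before the placement. Hence the evicted jobs other than the last have weighted size less than $w_h(p)\,p$. For a yielding job of size $p'$,
$$w_h(p')-w_h(p)=\delta\sigma_h\Bigl(\frac1E-\frac1{E(p')}\Bigr)\ge\frac{\delta^3}{1+\delta}.$$
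It follows that
$$\frac{w_h(p)}{w_h(p')}\le1-\frac{\delta^3}{(1+\delta)^2}\le1-\frac34\delta^3.$$
So the evicted jobs other than the last have total size at most $(1-\frac34\delta^3)p$. The last has size at most $\delta^4p\le\frac14\delta^3p$. ∎

### Proof of Theorem 1

When a job of size $p$ arrives, the algorithm does the following.

1. Raise $T$ if necessary. No job moves.
2. Add the job and update the layouts by Lemma 6. Let $Z\le11Q\Lambda^2p$ be the total capacity of the machines changed in $x$.
3. Remove all jobs from these machines. Fill their slots with jobs that are not pinned elsewhere, taking loose jobs from other machines if needed. The constraints (B$_k$) guarantee that enough jobs exist.
4. While some loose job is unassigned, apply Lemma 8 to a largest one.

Step 3 preserves (I3). It places jobs of total size at most $Z$, and leaves jobs of total size at most $p+2Z$ unassigned.

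In step 4, placing a job of size $p'$ reduces the unassigned volume by at least $\delta^3p'/2$. Evicted jobs are strictly smaller than the job being placed, so no job is placed twice in this step. The total migrated size is at most
$$Z+2\delta^{-3}(p+2Z)=O(\delta^{-3}Q\Lambda^2)\,p.$$

Since $b=O(\delta^{-1}\log\delta^{-1})$ and $\Delta=2\delta^{-11}$, we have
$$W=2^{O(\delta^{-1}\log^2\delta^{-1})},\qquad \log\Lambda=O\bigl(Wb\log(Wb\Delta)\bigr).$$
This gives the stated migration factor.

By (I3), the makespan in the rounded instance is at most $(1+10\delta)T$. The competitive ratio in the original instance is therefore at most
$$(1+10\delta)(1+\delta)^4\le1+20\delta\le1+\varepsilon.$$

Each arrival needs one call to the offline scheme, $O(m)$ integer programs whose dimension depends only on $\varepsilon$, and polynomial further work. ∎

## 6. The lower bound

This section has its own notation. We build a chain of machine types with two intended schedules, such that either end of the chain can dictate the state of the middle.

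Within one speed scale, the number of machines doubles $\Theta(1/\varepsilon)$ times while job sizes grow linearly. The construction in [3] also has this feature. The second exponential arises because the error per scale is exponentially small, so exponentially many scales can be chained.

### The instances

Let $d$ be the largest even integer with $d\le1/(144\varepsilon)$. Put
$$P=18d,\quad K=2^{d/2},\quad \zeta=\frac{768d^3}{K},\quad \tau=\Bigl\lfloor\frac1{16\zeta d}\Bigr\rfloor,\quad \mu=\tau d,\quad R=2\mu.$$
Assume $\varepsilon$ is small enough that $d\ge4$ and $\tau\ge1$. Then $K\ge12288d^4$. We will prove $\beta\ge4^\tau/2$. Since $\tau=2^{\Omega(1/\varepsilon)}$, this implies Theorem 2.

Write each index $0\le r\le R$ as $r=td+j$ with $0\le j<d$. Call $t$ its *stage* and $j$ its *position*. Let $v_r=2$ for even $j$ and $v_r=1$ for odd $j$. Define
$$b_r=4^{-t}(P+6j),\qquad u_r=4^{-t}v_r,\qquad m_0=1,\qquad m_{r+1}=v_rm_r.$$

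**Machines.** For $0\le r<R$ there are $m_r$ machines of *type* $r$, with speed
$$c_r=b_r+v_rb_{r+1}+\max\{u_r,\ v_ru_{r+1}\}.$$
A type is an *exit* if $j=d-1$, and *inner* otherwise. In stage $t$ we have $K^t\le m_r\le K^{t+1}$, and the exit has $m_r=K^{t+1}$.

**Jobs.** A job of *block* $r$ is *light*, of size $b_r$, or *heavy*, of size $b_r+u_r$. For $0<r<R$, block $r$ has $m_r$ light and $m_r$ heavy jobs. Block 0 has one job, and block $R$ has $m_R$ jobs. There are two instances:

- In instance **Down**, block 0 is heavy and block $R$ is light.
- In instance **Up**, block 0 is light and block $R$ is heavy.

Jobs and machines inherit the stage and position of their index. The *plan* of a type-$r$ machine is one job of block $r$ and $v_r$ jobs of block $r+1$. The plans use every block exactly.

Both instances have $\mathrm{OPT}\le1$. In Down, give each type-$r$ machine a heavy job of block $r$ and light jobs of block $r+1$. In Up, give it a light job of block $r$ and heavy jobs of block $r+1$.

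### Near-optimal schedules mostly follow the plans

Fix a schedule of either instance with makespan at most $1+\varepsilon$. A machine is *$t$-correct* if, from each block of stage $t$, it holds exactly its planned number of jobs. A stage-$t$ machine is *regular* if it is $t$-correct and, in the case of an exit, also $(t+1)$-correct.

Measure in units of $4^{-t}$. An inner machine of stage $t$ has speed
$$(1+v_r)P+6\bigl(j+v_r(j+1)\bigr)+2,$$
where the middle term is at most $P-24$. An exit has speed $P+6(d-1)+P/4+1$. All these speeds are below $4P$, and $\varepsilon\le1/(8P)$. So each load is less than the speed plus half a unit. Four facts follow.

**(F1)** A stage-$t$ machine has load less than $4P\cdot4^{-t}$. In particular, it holds no job of an earlier stage.

**(F2)** An inner machine of type $r$ in stage $t$ holds at most $1+v_r$ jobs of stage $t$. If it holds that many, their positions sum to at most the planned sum $j+v_r(j+1)$. An exit of stage $t$ holds at most one job of stage $t$.

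**(F3)** A $t$-correct inner machine of stage $t$ holds no job of stage $t+1$, since its remaining room is below $5/2$ units. A $t$-correct exit of stage $t$ has remaining room below $(P+6)/4$ units. So it holds at most one job of stage $t+1$, and only one of position 0.

**(F4)** A regular type-$r$ machine cannot hold heavy jobs from both blocks $r$ and $r+1$. Indeed, $u_r+u_{r+1}$ exceeds $\max\{u_r,v_ru_{r+1}\}$ by at least half a unit.

**Lemma 9.** The number $e_r$ of irregular machines of type $r$ is at most $2\zeta m_r$.

*Proof.* For $0\le t\le2\tau$, let $E_t$ count the machines whose plan contains a stage-$t$ job and which are not $t$-correct. We show $E_t\le\zeta K^t$.

Put $A=3d^2$. Give a stage-$t$ job of position $j$ the *value* $A-(d-1-j)^2$, and give all other jobs value zero. The total value of all jobs equals the total planned value of all machines.

Call a machine *exceptional* if its stage is at most $t-2$, or if its stage is $t-1$ and it is not $(t-1)$-correct. We claim that every other machine holds at most its planned value, and holds at least 1 less if it is not $t$-correct.

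- For stages greater than $t$, this follows from (F1).
- For stage $t-1$, it follows from (F3).
- For an exit of stage $t$, it follows from (F2), since position $d-1$ has the unique largest value.
- An inner machine of stage $t$ has planned value greater than $(1+v_r)A-3d^2=v_rA$. So holding fewer than $1+v_r$ stage-$t$ jobs loses value. If it holds exactly $1+v_r$, then by (F2) their nonnegative integers $d-1-j$ have at least the planned sum. The planned integers differ by at most one, so they are the unique multiset minimizing the sum of squares under this condition.

Values are integers, so the claim follows.

Let $X_t$ be the number of stage-$t$ jobs on exceptional machines. These machines exceed their planned value by at most $AX_t$ in total. Hence at most $AX_t$ other machines fail to be $t$-correct. This gives $E_0=0$ and, for $t\ge1$,
$$E_t\le E_{t-1}+AX_t.$$

Stage $s$ has at most $dK^{s+1}$ machines. By (F1), each holds at most $4^{t-s+1}$ jobs of stage $t$. Therefore
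$$X_t\le16E_{t-1}+\sum_{s=0}^{t-2}dK^{s+1}4^{t-s+1}\le16E_{t-1}+128dK^{t-1}.$$
Since $16A+1\le K/2$, induction gives
$$E_t\le(16A+1)E_{t-1}+384d^3K^{t-1}\le\zeta K^t.$$

For an inner type of stage $t$, we get $e_r\le E_t\le\zeta m_r$. For an exit, $e_r\le E_t+E_{t+1}\le2\zeta m_r$. ∎

Let $h_r$ count the regular type-$r$ machines whose block-$r$ job is heavy, and put $\lambda_r=h_r/m_r$.

**Lemma 10.** For $0\le r\le R-2$, we have $\lambda_{r+1}\ge\lambda_r-2\zeta$.

*Proof.* Count the $m_{r+1}=v_rm_r$ heavy jobs of block $r+1$.

- By (F4), at most $v_r(m_r-e_r-h_r)$ are on regular machines of type $r$.
- Exactly $h_{r+1}$ are on regular machines of type $r+1$.
- Exactly $v_re_r+e_{r+1}$ jobs of the block, light or heavy, are elsewhere.

Thus $h_{r+1}\ge v_rh_r-e_{r+1}$. Divide by $m_{r+1}$ and apply Lemma 9. ∎

### Proof of Theorem 2

Consider a $(1+\varepsilon)$-competitive algorithm with migration factor $\beta<4^\tau/2$. In both instances, present blocks $1,\dots,R-1$ first, in the same order. The algorithm reaches the same schedule in both runs. Then present blocks 0 and $R$. Note that $2\zeta\mu\le1/8$.

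*The final schedule for Down.* Since $E_0=0$, the type-0 machine is regular, so $\lambda_0=1$. Lemma 10 gives $\lambda_\mu\ge7/8$. Hence at least $\frac78m_\mu$ heavy jobs of block $\mu$ are on type-$\mu$ machines.

*The final schedule for Up.* Block $R$ is heavy, so $\lambda_{R-1}=0$ by (F4). Lemma 10 gives $\lambda_\mu\le1/8$. By (F2) and Lemma 9, the number of heavy jobs of block $\mu$ on type-$\mu$ machines is at most
$$h_\mu+3e_\mu\le\bigl(\tfrac18+6\zeta\bigr)m_\mu\le\tfrac14m_\mu.$$

The two final schedules therefore differ on at least $m_\mu/2=K^\tau/2$ jobs of block $\mu$.

Each job of block $\mu$ has size at least $P4^{-\tau}$. A job of block $R$ has size at most $2P4^{-2\tau}$, so its arrival cannot move any of them. The job of block 0 has size at most $2P$, so in each run it moves fewer than $16^\tau$ of them.

Hence $K^\tau/2<2\cdot16^\tau$. This is impossible, because $K>64$ and $\tau\ge1$. ∎

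## 7. What remains open

The two theorems leave a factor $\log^2(1/\varepsilon)$ in the top exponent. Theorem 2 uses the non-amortized budget, so a single exponential may suffice with amortization. We have not treated job departures. It also remains open which competitive ratios can be approached with migration polynomial in $1/\varepsilon$.
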